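\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{esint}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage[left=1in,right=1in,bottom=1.4in]{geometry}
\allowdisplaybreaks
\newtheorem{theorem}{\indent Theorem}[section]
\newtheorem{lemma}{\indent Lemma}[section]
\newtheorem{remark}{\indent Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\na}{\nabla}
\newcommand{\hb}{\widehat{b}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\title{Lipschitz Estimates in Reiterated Homogenization\\ by Periodic Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the large-scale interior and boundary Lipschitz estimates of Niu, Shen and Xu for elliptic systems whose coefficients oscillate periodically on several scales. A pigeonhole argument shows that, on balls above the finest scale, the coefficients can be approximated by tensors with a single short period, with errors that are summable over geometric sequences of radii. One Campanato iteration then yields both estimates. The proof has no induction on the number of scales and needs no separation between them.
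\end{abstract}

\section{Introduction}\label{sec-1}

This paper concerns the uniform regularity of solutions of the $m\times m$ elliptic system $\mathcal{L}_\e(u_\e)=F$ in a domain of $\R^d$, $d\ge 2$, where
\begin{equation}\label{operator}
\mathcal{L}_\e=-\dv\big(A^\e(x)\na\big),\qquad A^\e(x)=A(x,x/\e_1,\dots,x/\e_n),
\end{equation}
and $\e_1,\dots,\e_n$ are positive numbers. The tensor $A=A(x,y_1,\dots,y_n)$ is real and measurable, and we make three assumptions on it. It is \emph{$\mu$-elliptic} for some $\mu\in(0,1]$, meaning that
\begin{equation}\label{ell}
|A\xi|\le \mu^{-1}|\xi| \quad\text{and}\quad \langle A\xi,\xi\rangle\ge\mu|\xi|^2\quad\text{for all }\xi\in\R^{m\times d}.
\end{equation}
It is periodic in the fast variables,
\begin{equation}\label{per}
A(x,y_1+z_1,\dots,y_n+z_n)=A(x,y_1,\dots,y_n)\quad\text{for all } z_1,\dots,z_n\in\Z^d.
\end{equation}
Finally, for some $L\ge0$ and $\theta\in(0,1]$,
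\begin{equation}\label{hol}
|A(x,y_1,\dots,y_{n-1},y_n)-A(x',y_1',\dots,y_{n-1}',y_n)|\le L\Big\{|x-x'|+\sum_{j=1}^{n-1}|y_j-y_j'|\Big\}^\theta .
\end{equation}
The dependence on $y_n$ is thus only measurable. After changing $A$ for a null set of $y_n$, we may take these conditions to hold at every point.

The qualitative homogenization of \eqref{operator} with separated scales goes back to \cite{BLP,AB}. For $A^\e(x)=A(x/\e)$, uniform Lipschitz estimates are due to Avellaneda and Lin \cite{AL}. The main results of Niu, Shen and Xu \cite[Theorems 1.1 and 1.2]{NSX} extend them to \eqref{operator}, provided that $\e_n<\dots<\e_1<\e_0=1$ and, for some integer $N\ge1$,
\begin{equation}\label{sep}
(\e_{k+1}/\e_k)^N\le \e_k/\e_{k-1}\quad\text{for } 1\le k\le n-1 .
\end{equation}
Their proof removes the scales one at a time. It uses correctors and flux correctors depending on parameters, a smoothing operator in the slow variable, Meyers' estimates, and two inductions on $n$. Reiterated homogenization is also the basis of the extension to infinitely many scales in \cite{SXZ}.

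Condition \eqref{sep} has since been relaxed. A double-logarithmic separation was shown to suffice for analytic coefficients in \cite{NXZ}. With no separation, Niu and Zhuge obtained uniform $C^\alpha$ estimates \cite{NZ1} and $W^{1,p}$ estimates \cite{NZ2}, and conjectured the Lipschitz estimate. Niu, Wang, Xu and Zhuge \cite{NWXZ} recently proved this conjecture. They establish the interior estimate for quasiperiodic equations with arbitrary frequencies and coefficients H\"older continuous in all variables, and they point out that it extends to systems and to the boundary. Their argument combines the $W^{1,p}$ estimate of \cite{NZ2}, regularized correctors on a higher-dimensional torus, and two Littlewood--Paley decompositions.

Our purpose is to give an elementary proof of the two theorems of \cite{NSX}. It does not use \eqref{sep}, or even the ordering of the scales, so we state the theorems without these hypotheses.

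\begin{theorem}\label{thm-int}
Let $A$ satisfy \eqref{ell}, \eqref{per} and \eqref{hol}, and let $\e_1,\dots,\e_n>0$. Let $B_R=B(x_0,R)$ with $\e_n<R\le1$. Suppose that $u_\e\in H^1(B_R;\R^m)$ is a weak solution of $\mathcal{L}_\e(u_\e)=F$ in $B_R$, with $F\in L^p(B_R;\R^m)$ and $p>d$. Then, whenever $\e_n\le r<R$,
\begin{equation}\label{est-int}
\left(\fint_{B_r}|\na u_\e|^2\right)^{1/2}\le C\left\{\left(\fint_{B_R}|\na u_\e|^2\right)^{1/2}+R\left(\fint_{B_R}|F|^p\right)^{1/p}\right\}.
\end{equation}
The constant $C$ depends only on $d,m,n,\mu,p,\theta$ and $L$.
\end{theorem}

For a bounded domain $\Omega$ and $x_0\in\partial\Omega$, write $D_r=B(x_0,r)\cap\Omega$ and $\Delta_r=B(x_0,r)\cap\partial\Omega$. As in \cite{NSX}, boundary data are measured in the scale-invariant norm
\[
\|f\|_{C^{1,\nu}(\Delta_R)}=\|f\|_{L^\infty(\Delta_R)}+R\|\na_{\tan}f\|_{L^\infty(\Delta_R)}+R^{1+\nu}[\na_{\tan}f]_{C^{0,\nu}(\Delta_R)}.
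\]

\begin{theorem}\label{thm-bdy}
Let $A$ and $\e_1,\dots,\e_n$ be as in Theorem \ref{thm-int}, let $\Omega$ be a bounded $C^{1,\alpha}$ domain, and let $0<\nu\le\alpha\le1$ and $\e_n<R\le1$. Suppose that $u_\e\in H^1(D_R;\R^m)$ is a weak solution of $\mathcal{L}_\e(u_\e)=F$ in $D_R$ with $u_\e=f$ on $\Delta_R$, where $F\in L^p(D_R;\R^m)$, $p>d$, and $f\in C^{1,\nu}(\Delta_R;\R^m)$. Then, whenever $\e_n\le r<R$,
\begin{equation}\label{est-bdy}
\left(\fint_{D_r}|\na u_\e|^2\right)^{1/2}\le C\left\{\left(\fint_{D_R}|\na u_\e|^2\right)^{1/2}+R\left(\fint_{D_R}|F|^p\right)^{1/p}+R^{-1}\|f\|_{C^{1,\nu}(\Delta_R)}\right\}.
\end{equation}
The constant $C$ depends only on $d,m,n,\mu,p,\nu,\theta,L$ and $\Omega$.
\end{theorem}

\begin{remark}
{\rm
If $A$ is H\"older continuous in $y_n$ as well, one may add a dummy variable with an arbitrarily small scale $\e_{n+1}$, as in \cite[Remark 1.1]{NSX}. Then \eqref{est-int} and \eqref{est-bdy} hold for all $0<r<R$. This gives another proof of the conjecture of \cite{NZ1} settled in \cite{NWXZ}. The $L^2$ convergence rate \cite[Theorem 1.3]{NSX} is a separate statement, which we neither use nor reprove.
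}
\end{remark}

The idea of the proof is to change the coefficients before homogenizing them. Suppose that $q$ is a multiple of $\e_n$ and is very nearly a multiple of every other $\e_j$. Rounding each frequency $1/\e_j$ to a multiple of $1/q$ produces an exactly $q$-periodic tensor, which is close to $A^\e$ on balls much larger than $q$. We need such a $q$ of size about $\delta r$, where $r$ is the radius of the ball and $\delta$ is small. The pigeonhole principle, applied to sums of distinct powers of $3$, provides it on all but $O(\log(1/\delta))$ triadic ranges of $r$. Consequently every positive power of the approximation error is summable over the scales.

It then suffices to approximate solutions for one period, with any algebraic rate, and for this a crude argument is enough. The resulting constant-coefficient operator changes with $r$. This does no harm, because affine functions solve all such systems. The interior and the boundary are treated together.

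Several ingredients have precedents. Simultaneous Diophantine approximation was brought to this problem in \cite{NZ2}, and our periodic tensor is the reperiodized tensor of that paper with its slow variables frozen. Dirichlet's theorem, used there, bounds $q$ from above; the additional point here is to prescribe the size of $q$ at most scales. A logarithmic count of exceptional scales, combined with a non-monotone Dini condition, is also central in \cite{NWXZ}, where one counts the dyadic shells occupied by integer combinations of the frequencies. Counting almost periods instead is what allows us to use only the periodic cell problem. The pigeonhole principle for subset sums is a classical device; see \cite{TV}. Lemma \ref{lem-weak} uses the oscillating test functions of Murat and Tartar \cite{MT}, and Lemma \ref{lem-app} is a quantitative harmonic approximation lemma in the spirit of \cite{DS}. The iteration follows the scheme of Armstrong and Smart \cite{ASm}, as developed in \cite{ASh,Shen}. None of these results is assumed. Apart from basic facts on Sobolev spaces and the Lax--Milgram theorem, we quote only the constant-coefficient estimates in Lemma \ref{lem-const}.

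Section \ref{sec-2} collects preliminaries. The coefficients are approximated in Section \ref{sec-3} and the solutions in Section \ref{sec-4}. Section \ref{sec-5} contains the iteration, and Section \ref{sec-6} deduces the two theorems.

We write $\fint_E$ for the average over $E$, and
\[
\|h\|_{B_r}=\left(\fint_{B_r}|h|^2\right)^{1/2}.
\]
In Sections \ref{sec-2}, \ref{sec-4} and \ref{sec-5}, $B_r=B(0,r)$. A function is called \emph{$q$-periodic} if it is periodic with respect to $q\Z^d$ in some orthonormal coordinate system; its cells are cubes of side $q$. The adjoint of a tensor $b$ is denoted by $b^*$.

\section{Preliminaries}\label{sec-2}

In this section $C$ depends only on $d$, $m$ and $\mu$.

\subsection{Effective coefficients for one period}

Let $b$ be a $\mu$-elliptic, $q$-periodic tensor with cell $Y$. For $\xi\in\R^{m\times d}$, let $\chi_\xi\in H^1_{\rm loc}(\R^d;\R^m)$ be the $q$-periodic solution, with mean zero, of
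\[
\dv\big(b^*(\xi+\na\chi_\xi)\big)=0\quad\text{in }\R^d .
\]
Define a constant tensor $\hb$ and a field $\Gamma_\xi$ by
\begin{equation}\label{eff}
\hb^*\xi=\fint_Y b^*(\xi+\na\chi_\xi),\qquad \Gamma_\xi=b^*(\xi+\na\chi_\xi)-\hb^*\xi .
\end{equation}
Then $\Gamma_\xi$ is $q$-periodic, divergence free, and of mean zero.

\begin{lemma}\label{lem-cell}
The tensor $\hb$ is $\mu^3$-elliptic. If $q\le1$ and $|\xi|=1$, then
\begin{equation}\label{cell-1}
q^{-1}\|\chi_\xi\|_{B_1}+\|\na\chi_\xi\|_{B_1}\le C,
\end{equation}
and, for every $H\in H^1_0(B_1;\R^{m\times d})$,
\begin{equation}\label{cell-2}
\left|\int_{B_1}\langle H,\Gamma_\xi\rangle\right|\le Cq\|\na H\|_{B_1}.
\end{equation}
\end{lemma}

\begin{proof}
Put $X=\xi+\na\chi_\xi$. Testing the cell problem with $\chi_\xi$ gives
\[
\mu|\xi|^2\le\mu\fint_Y|X|^2\le\fint_Y\langle b^*X,X\rangle=\langle\hb^*\xi,\xi\rangle\le\mu^{-1}|\xi|\left(\fint_Y|X|^2\right)^{1/2}.
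\]
Hence $(\fint_Y|X|^2)^{1/2}\le\mu^{-2}|\xi|$, and $\hb$ is $\mu^3$-elliptic. Since at most $Cq^{-d}$ cells meet $B_1$, Poincar\'e's inequality on $Y$ yields \eqref{cell-1}. For \eqref{cell-2}, extend $H$ by zero. On each cell $Y$ we may subtract the mean of $H$, so that
\[
\left|\int_Y\langle H,\Gamma_\xi\rangle\right|\le Cq\|\na H\|_{L^2(Y)}\|\Gamma_\xi\|_{L^2(Y)}\le Cq^{1+d/2}\|\na H\|_{L^2(Y)}.
\]
Now sum over the cells that meet $B_1$ and use the Cauchy inequality.
\end{proof}

\subsection{Systems with constant coefficients}

Let $U$ be either $\R^d$ or $\R^d_+=\{x_d>0\}$. In each case fix a smooth domain $V$ such that
\[
B_{1/4}\cap U\subset V\subset B_{1/2}\cap U .
\]
The following estimates are classical; see \cite[Chapter 4]{GM}.

\begin{lemma}\label{lem-const}
Let $\hb$ be a constant $\mu^3$-elliptic tensor.

{\rm (i)} If $\eta\in H^1_0(V;\R^m)$ and $-\dv(\hb\na\eta)=h\in L^2(V;\R^m)$, then $\|\eta\|_{H^2(V)}\le C\|h\|_{L^2(V)}$.

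{\rm (ii)} If $v\in H^1(B_{1/4};\R^m)$ satisfies
\begin{equation}\label{harm}
\dv(\hb\na v)=0\ \text{ in } B_{1/4}\cap U,\qquad v=0\ \text{ in } B_{1/4}\setminus U,
\end{equation}
then $v$ is smooth in $B_{1/8}\cap U$ up to the boundary, and $\|\na^2v\|_{L^\infty(B_{1/8}\cap U)}\le C\|v\|_{B_{1/4}}$.
\end{lemma}

\section{Approximation of the coefficients}\label{sec-3}

For a tensor $a$ and a center $x_0$, define
\begin{equation}\label{omega}
\omega(r)=\inf\Big\{\frac qr+\|a-b\|_{L^\infty(B(x_0,r))}:\ q>0,\ \ b\text{ is $\mu$-elliptic and $q$-periodic}\Big\}.
\end{equation}
This quantity is unchanged if the tensor and the ball are moved by the same rigid motion or dilation. We shall bound it for $a=A^\e$ by means of the next lemma.

\begin{lemma}\label{lem-count}
Let $\beta_1,\dots,\beta_{n-1}\in\R$, and let $M\ge1$ be an integer. For all but at most $(n-1)\log_2M$ integers $i\ge0$, there is an integer $Q$ such that
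\begin{equation}\label{good}
\tfrac12\,3^i\le Q\le\tfrac32\,3^i\quad\text{and}\quad \dist(Q\beta_j,\Z)\le 1/M\ \text{ for }1\le j\le n-1 .
\end{equation}
\end{lemma}

\begin{proof}
Otherwise there is a finite set $I$ of exceptional integers with $2^{|I|}>M^{n-1}$. Cut the torus $(\R/\Z)^{n-1}$ into $M^{n-1}$ cubes of side $1/M$. To each subset $S\subset I$ attach the point $(\sum_{k\in S}3^k)(\beta_1,\dots,\beta_{n-1})$ of the torus. Two different subsets $S,S'$ give points in the same cube. Let $i\in I$ be the largest element of their symmetric difference, say $i\in S$, and put
\[
Q=\sum_{k\in S}3^k-\sum_{k\in S'}3^k .
\]
Then $\dist(Q\beta_j,\Z)\le1/M$ for each $j$, and $|Q-3^i|\le\sum_{0\le k<i}3^k<3^i/2$. So $i$ is not exceptional, a contradiction.
\end{proof}

\begin{theorem}\label{thm-sum}
Let $A$ satisfy \eqref{ell}, \eqref{per} and \eqref{hol}, and let $\omega$ be given by \eqref{omega} with $a=A^\e$ and any $x_0\in\R^d$. Let $r_0,\dots,r_J\in[\e_n,1]$ with $r_{k+1}\le r_k/3$. Then, for every $\sigma>0$,
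\begin{equation}\label{sum}
\sum_{k=0}^J\omega(r_k)^\sigma\le C,
\end{equation}
where $C$ depends only on $n,\sigma,\theta$ and $L$.
\end{theorem}

\begin{proof}
Let $q$ be a positive multiple of $\e_n$, and let $Q_j$ be an integer nearest to $q/\e_j$. The tensor
\[
b(x)=A\Big(x_0,\ \frac{x_0}{\e_1}+\frac{Q_1(x-x_0)}{q},\ \dots,\ \frac{x_0}{\e_{n-1}}+\frac{Q_{n-1}(x-x_0)}{q},\ \frac{x}{\e_n}\Big)
\]
is $\mu$-elliptic and $q$-periodic. Its last argument is the same as that of $A^\e(x)$. For $j<n$, its argument $y_j$ differs from $x/\e_j$ by $q^{-1}|x-x_0|\dist(q/\e_j,\Z)$. By \eqref{hol} we therefore have
\begin{equation}\label{om-lam}
\omega(r)\le\lambda(r)+L\big(r+\lambda(r)\big)^\theta,
\end{equation}
where
\[
\lambda(r)=\min_{q\in\{\e_n,2\e_n,\dots\}}\Big\{\frac qr+\frac rq\sum_{j=1}^{n-1}\dist(q/\e_j,\Z)\Big\}>0 .
\]

Fix an integer $\ell\ge0$, and apply Lemma \ref{lem-count} with $\beta_j=\e_n/\e_j$ and $M=9^\ell$. Suppose that $3^i\e_n\le r<3^{i+1}\e_n$, that $i\ge\ell$, and that $i-\ell$ is not exceptional. Take $q=Q\e_n$, with $Q$ given by \eqref{good} for the integer $i-\ell$. Then $q/r\le\frac32\,3^{-\ell}$ and $r/q\le6\cdot3^\ell$, whence
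\[
\lambda(r)\le\tfrac32\,3^{-\ell}+6\cdot3^\ell(n-1)9^{-\ell}\le6n\,3^{-\ell}.
\]
We have excluded at most $\ell+(n-1)\ell\log_29\le4n\ell$ values of $i\ge0$. Different radii $r_k$ correspond to different values of $i$, so
\[
\#\{k:\ \lambda(r_k)>6n\,3^{-\ell}\}\le4n\ell\quad\text{for every }\ell\ge0 .
\]
In particular, $\lambda(r_k)\le6n$ for all $k$. Grouping the indices $k$ according to the interval $(6n\,3^{-\ell-1},6n\,3^{-\ell}]$ that contains $\lambda(r_k)$, we obtain for any $s>0$
\[
\sum_{k=0}^J\lambda(r_k)^s\le\sum_{\ell=0}^\infty4n(\ell+1)\,(6n\,3^{-\ell})^s<\infty .
\]
Since $r_k\le3^{-k}$, this bound with $s=\sigma$ and $s=\theta\sigma$, together with \eqref{om-lam}, gives \eqref{sum}.
\end{proof}

\section{Approximation of solutions}\label{sec-4}

In this section and the next, $a$ is an arbitrary $\mu$-elliptic tensor, and $\omega$ is given by \eqref{omega} with $x_0=0$. We consider two cases at once.
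\begin{itemize}
\item \emph{Interior case:} $U=\R^d$, $D=B_1$, $g=0$ and $\psi=0$.
\item \emph{Boundary case:} $U=\R^d_+$ and $D=\{x\in B_1:x_d>\psi(x')\}$, where $\psi$ is a $C^1$ function on $\R^{d-1}$, and $g\in C^1(B_1;\R^m)$ has bounded gradient.
\end{itemize}
In both cases $F\in L^2(B_1;\R^m)$, and $u\in H^1(B_1;\R^m)$ satisfies
\begin{equation}\label{eq}
-\dv(a\na u)=F\ \text{ in } D,\qquad u=g\ \text{ in } B_1\setminus D .
\end{equation}
We set $w=u-g$, so that $w$ vanishes in $B_1\setminus D$. Throughout this section $C$ depends only on $d$, $m$ and $\mu$.

\begin{lemma}\label{lem-weak}
Let $b$ be $\mu$-elliptic and $q$-periodic, with $q+\|a-b\|_{L^\infty(B_1)}\le\delta\le1$. Then, for every $\varphi\in C_0^\infty(D;\R^m)$,
\begin{equation}\label{weak}
\left|\int\langle\hb\na u,\na\varphi\rangle\right|\le C\big\{\delta\|\na u\|_{B_1}+\|F\|_{B_1}\big\}\|\varphi\|_{C^3}.
\end{equation}
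\end{lemma}

\begin{proof}
Only the equation in $D$ will be used, so we may assume that $\int_{B_1}u=0$. We may also assume that $\|\varphi\|_{C^3}=1$. Let $\xi$ run over the standard basis of $\R^{m\times d}$, and put
\[
\varphi_\xi=\langle\na\varphi,\xi\rangle,\qquad \Phi=\varphi+\sum_\xi\varphi_\xi\chi_\xi\in H^1_0(D;\R^m).
\]
By \eqref{cell-1}, $\|\Phi\|_{H^1(D)}\le C$. By \eqref{eff},
\[
\hb^*\na\varphi=b^*\na\Phi-\sum_\xi b^*(\chi_\xi\otimes\na\varphi_\xi)-\sum_\xi\varphi_\xi\Gamma_\xi .
\]
We integrate this identity against $\na u$. By the equation, the first term on the right gives
\[
\int\langle b\na u,\na\Phi\rangle=\int F\cdot\Phi+\int\langle(b-a)\na u,\na\Phi\rangle,
\]
which is bounded by the right-hand side of \eqref{weak}. The second term contributes at most $Cq\|\na u\|_{B_1}$, by \eqref{cell-1}. For the third, we test $\dv\Gamma_\xi=0$ with $\varphi_\xi u$ and use \eqref{cell-2} and Poincar\'e's inequality:
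\[
\left|\int\varphi_\xi\langle\na u,\Gamma_\xi\rangle\right|=\left|\int\langle u\otimes\na\varphi_\xi,\Gamma_\xi\rangle\right|\le Cq\|u\|_{H^1(B_1)}\le Cq\|\na u\|_{B_1}.\qedhere
\]
\end{proof}

From now on we fix
\[
\sigma=\frac1{2d(d+4)} .
\]

\begin{lemma}\label{lem-app}
Let $K\ge0$ and $\omega(1)<\delta\le8^{-d-4}$. Suppose that
\begin{equation}\label{small}
\sup_{|x'|\le1}|\psi(x')|\le\delta,\qquad \|F\|_{B_1}+\|\na g-\na g(0)\|_{L^\infty(B_1)}\le\delta K,\qquad|\na g(0)|\le K .
\end{equation}
Then there are a constant $\mu^3$-elliptic tensor $\hb$ and a solution $v\in H^1(B_{1/4};\R^m)$ of \eqref{harm} such that
\begin{equation}\label{app}
\|w-v\|_{B_{1/4}}\le C\delta^\sigma\big\{\|\na w\|_{B_1}+K\big\}.
\end{equation}
\end{lemma}

\begin{proof}
Write $\Theta=\|\na w\|_{B_1}+K$. Since $\omega(1)<\delta$, there is a tensor $b$ as in Lemma \ref{lem-weak}. The constant matrix $\hb\na g(0)$ integrates to zero against $\na\varphi$. Hence \eqref{weak} and \eqref{small} give
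\begin{equation}\label{weak-w}
\left|\int\langle\hb\na w,\na\varphi\rangle\right|\le C\delta\Theta\|\varphi\|_{C^3}\quad\text{for }\varphi\in C_0^\infty(D;\R^m).
\end{equation}

\noindent Step 1. We mollify $w$. Let $\tau=\delta^{1/(d+4)}$, so that $\delta\le\tau\le1/8$. Fix $\rho\in C_0^\infty(B(2e_d,1))$ with $\rho\ge0$ and $\int\rho=1$, and put $\rho_\tau(x)=\tau^{-d}\rho(x/\tau)$. In $B_{1/2}$ define
\[
w_\tau=\rho_\tau*w,\qquad h=-\dv(\hb\na w_\tau).
\]
The value $w_\tau(x)$ involves $w$ only in the ball $B(x-2\tau e_d,\tau)\subset B_1$. The usual estimates for mollifiers give
\begin{equation}\label{moll}
\|w-w_\tau\|_{B_{1/2}}\le C\tau\Theta,\qquad\|h\|_{B_{1/2}}\le C\tau^{-1}\Theta .
\end{equation}
Let $\Lambda$ be the layer $\{x\in V:x_d<4\tau\}$ in the boundary case, and let $\Lambda=\emptyset$ in the interior case. Since $|\psi|\le\tau$, the ball $B(x-2\tau e_d,\tau)$ does not meet $D$ if $x\in B_{1/2}\setminus U$, and lies in $D$ if $x\in V\setminus\Lambda$. The first fact shows that $w_\tau=0$ in $B_{1/2}\setminus U$. The second allows us to take $\varphi(y)=\rho_\tau(x-y)c$ in \eqref{weak-w}, where $c\in\R^m$ is a unit vector. The integral there equals $h(x)\cdot c$, and so
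\begin{equation}\label{h-small}
|h|\le C\delta\tau^{-d-3}\Theta=C\tau\Theta\quad\text{in }V\setminus\Lambda .
\end{equation}

\noindent Step 2. We correct $w_\tau$. Let $z,\eta\in H^1_0(V;\R^m)$ solve
\[
-\dv(\hb\na z)=h,\qquad-\dv(\hb^*\na\eta)=z\qquad\text{in }V,
\]
and extend both by zero. Then $v=w_\tau-z$ satisfies \eqref{harm}, and it remains to bound $z$. Lemma \ref{lem-const}(i) gives $\|\eta\|_{H^2(V)}\le C\|z\|_{L^2(V)}$. In the boundary case $\eta$ vanishes for $x_d<0$. Poincar\'e's inequality in the variable $x_d$, followed by the H\"older and Sobolev inequalities, gives
\[
\|\eta\|_{L^2(\Lambda)}\le4\tau\|\na\eta\|_{L^2(\Lambda)}\le4\tau|\Lambda|^{\frac1{2d}}\|\na\eta\|_{L^{\frac{2d}{d-1}}(V)}\le C\tau^{1+\frac1{2d}}\|z\|_{L^2(V)} .
\]
Using \eqref{h-small} outside $\Lambda$ and \eqref{moll} in $\Lambda$, we find in both cases that
\[
\|z\|_{L^2(V)}^2=\int_Vh\cdot\eta\le C\tau\Theta\|\eta\|_{L^2(V)}+C\tau^{-1}\Theta\|\eta\|_{L^2(\Lambda)}\le C\tau^{\frac1{2d}}\Theta\|z\|_{L^2(V)} .
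\]
Since $\tau^{1/(2d)}=\delta^\sigma$, this and \eqref{moll} prove \eqref{app}.
\end{proof}

\section{Large-scale Lipschitz estimates}\label{sec-5}

We keep the setting of Section \ref{sec-4}. Assume that, for some $\gamma\in(0,1]$ and $K\ge0$, and for all $0<r\le1$,
\begin{equation}\label{data}
\sup_{|x'|\le r}|\psi(x')|\le r^{1+\gamma},\quad r\|F\|_{B_r}+\|\na g-\na g(0)\|_{L^\infty(B_r)}\le Kr^\gamma,\quad|\na g(0)|\le K .
\end{equation}
Let $\mathcal{P}$ be the space of affine maps $\R^d\to\R^m$ in the interior case, and the space of maps $x\mapsto\max\{x_d,0\}\,c$, $c\in\R^m$, in the boundary case. Every $P\in\mathcal{P}$ satisfies \eqref{harm} for every constant $\hb$, and
\begin{equation}\label{slope}
\|P-P(0)\|_{B_r}\le r\|\na P\|_\infty\le C\|P\|_{B_r}.
\end{equation}
Define
\[
E(r)=\frac1r\min_{P\in\mathcal{P}}\|w-P\|_{B_r},\qquad G(r)=\|\na w\|_{B_r}.
\]

We record two standard inequalities. First, for each $r\le 1$ there is a constant function $c_r\in\mathcal{P}$ such that
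\begin{equation}\label{poin}
E(r)\le r^{-1}\|w-c_r\|_{B_r}\le CG(r).
\end{equation}
This is Poincar\'e's inequality. In the interior case $c_r$ is the mean of $w$ over $B_r$. In the boundary case $c_r=0$, and we use that $w$ vanishes on the cone $\{x_d<-|x'|\}$. Second, for every $P\in\mathcal{P}$ we have Caccioppoli's inequality
\begin{equation}\label{cacc}
G(r/2)\le Cr^{-1}\|w-P(0)\|_{B_r}+CK .
\end{equation}
It follows by testing $-\dv(a\na w)=F+\dv(a\na g)$ with $\zeta^2(w-P(0))$, where $\zeta$ is a cut-off function for $B_{r/2}$ in $B_r$, and using $r\|F\|_{B_r}\le K$ and $|\na g|\le2K$. This test function lies in $H^1_0(D;\R^m)$, because $P(0)=0$ in the boundary case.

\begin{lemma}\label{lem-step}
There exist $t\in(0,1/8]$ and $C$, depending only on $d$, $m$ and $\mu$, such that for $0<r\le1$,
\begin{equation}\label{step}
E(tr)\le\tfrac12E(r)+C\big(\omega(r)+r^\gamma\big)^\sigma\big\{G(r)+K\big\}.
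\end{equation}
\end{lemma}

\begin{proof}
Put $\delta=\omega(r)+r^\gamma$. If $\delta>8^{-d-4}$, then \eqref{step} holds for any fixed $t$, since $E(tr)\le t^{-1-d/2}E(r)\le Ct^{-1-d/2}G(r)$ by \eqref{poin}.

Otherwise, replace $a,u,g,\psi,F$ by $a(r\,\cdot)$, $r^{-1}u(r\,\cdot)$, $r^{-1}g(r\,\cdot)$, $r^{-1}\psi(r\,\cdot)$, $rF(r\,\cdot)$. This turns $E(tr),E(r),G(r),\omega(r)$ into $E(t),E(1),G(1),\omega(1)$, and \eqref{data} implies \eqref{small}. Let $v$ be given by Lemma \ref{lem-app}, and let $P$ attain the minimum in $E(1)$. Let $P'$ be the first-order Taylor polynomial of $v|_U$ at $0$, extended by zero outside $U$. Then $P'\in\mathcal{P}$, since in the boundary case $v$ and its tangential derivatives vanish at $0$. Lemma \ref{lem-const}(ii), applied to $v-P$, gives for $t\le1/8$
\[
\|v-P'\|_{L^\infty(B_t)}\le Ct^2\|v-P\|_{B_{1/4}}\le Ct^2\big\{E(1)+\|w-v\|_{B_{1/4}}\big\}.
\]
Therefore
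\[
E(t)\le t^{-1}\|v-P'\|_{B_t}+t^{-1}\|w-v\|_{B_t}\le C_0\,tE(1)+Ct^{-1-d/2}\|w-v\|_{B_{1/4}},
\]
with $C_0=C_0(d,m,\mu)$. Choose $t$ with $C_0t\le1/2$ and apply \eqref{app}.
\end{proof}

\begin{theorem}\label{thm-crit}
Let $u$ satisfy \eqref{eq}, assume \eqref{data}, and let $t$ be as in Lemma \ref{lem-step}. Then, for $0<r\le1$,
\begin{equation}\label{crit}
\|\na u\|_{B_r}\le C\exp\Big(C\sum_{k\ge0,\ t^k\ge r}\omega(t^k)^\sigma\Big)\big\{\|\na u\|_{B_1}+K\big\},
\end{equation}
where $C$ depends only on $d,m,\mu$ and $\gamma$.
\end{theorem}

\begin{proof}
Write $E_k=E(t^k)$ and $G_k=G(t^k)$, let $P_k$ attain the minimum in $E_k$, and set
\[
S_k=G_0+K+E_0+\dots+E_k .
\]
Apply \eqref{slope} to $P_0-c_1$ on $B_1$, with $c_1$ as in \eqref{poin}, and to $P_{k+1}-P_k$ on $B_{t^{k+1}}$. By the triangle inequality,
\[
\|\na P_0\|_\infty\le CG_0,\qquad\|\na(P_{k+1}-P_k)\|_\infty\le C(E_k+E_{k+1}).
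\]
Hence $\|\na P_k\|_\infty\le CS_k$. By \eqref{cacc} and \eqref{slope},
\[
G_{k+1}\le CG(t^k/2)\le C\big\{E_k+\|\na P_k\|_\infty+K\big\}\le CS_k .
\]
Thus $G_k+K\le CS_k$ for all $k\ge0$. With $\delta_k=\omega(t^k)+t^{k\gamma}$, Lemma \ref{lem-step} now gives
\[
S_{k+1}+E_{k+1}=S_k+2E_{k+1}\le S_k+E_k+C\delta_k^\sigma S_k\le(1+C\delta_k^\sigma)(S_k+E_k).
\]
Since $S_0+E_0\le C(G_0+K)$ by \eqref{poin}, it follows that for every $J\ge0$,
\[
G_J\le CS_J\le C\exp\Big(C\sum_{0\le k<J}\delta_k^\sigma\Big)(G_0+K).
\]
Choose $J$ with $t^{J+1}<r\le t^J$, so that $G(r)\le CG_J$. Since $\delta_k^\sigma\le\omega(t^k)^\sigma+t^{k\gamma\sigma}$ and $|\na u-\na w|\le2K$, we obtain \eqref{crit}.
\end{proof}

\section{Proofs of Theorems \ref{thm-int} and \ref{thm-bdy}}\label{sec-6}

\begin{proof}[\bf Proof of Theorem \ref{thm-int}]
The function $u(x)=R^{-1}u_\e(x_0+Rx)$ solves \eqref{eq} in the interior case, with $a(x)=A^\e(x_0+Rx)$ and right-hand side $RF(x_0+Rx)$. By H\"older's inequality, \eqref{data} holds with
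\[
\gamma=1-d/p,\qquad K=R\left(\fint_{B(x_0,R)}|F|^p\right)^{1/p}.
\]
Apply Theorem \ref{thm-crit} at radius $r/R$. The sum in \eqref{crit} is the sum \eqref{sum} for the radii $r_k=Rt^k\ge r\ge\e_n$, and so it is bounded by Theorem \ref{thm-sum}. This gives \eqref{est-int}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm-bdy}]
There are $s_0\in(0,1]$ and $M_0>0$, depending only on $\Omega$, such that after a rigid motion taking $x_0$ to $0$,
\[
\Omega\cap B_{s_0}=\{x\in B_{s_0}:x_d>\psi(x')\},\quad\psi(0)=0,\quad\na\psi(0)=0,\quad[\na\psi]_{C^{0,\alpha}(\R^{d-1})}\le M_0 .
\]
The rigid motion preserves $\mu$-ellipticity and the function $\omega$. Fix $\kappa\in(0,s_0/2]$ with $M_0\kappa^\alpha\le1$, and let $R_0=\kappa R$. Since $|D_s|$ is comparable to $s^d$ for $0<s\le1$, estimate \eqref{est-bdy} is trivial if $r\ge R_0$. Assume then that $\e_n\le r<R_0$.

For $|x'|\le R_0$ we have
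\begin{equation}\label{flat}
|\na\psi(x')|\le(|x'|/R_0)^\alpha\le1,
\end{equation}
so $(x',\psi(x'))\in\Delta_R$. Define $g(x)=f(x',\psi(x'))$ in $B_{R_0}$. Then $\partial_dg=0$, and $\partial_ig=\na_{\tan}f(x',\psi(x'))(e_i+\partial_i\psi(x')e_d)$ for $i<d$. By \eqref{flat} and $\nu\le\alpha$,
\[
|\na g(0)|\le CR^{-1}\|f\|_{C^{1,\nu}(\Delta_R)},\qquad|\na g(x)-\na g(0)|\le CR^{-1}\|f\|_{C^{1,\nu}(\Delta_R)}\,(|x|/R_0)^\nu .
\]
Extend $u_\e$ by $g$, and $F$ by zero, to $B_{R_0}\setminus\Omega$. The traces agree, so the extension of $u_\e$ belongs to $H^1(B_{R_0};\R^m)$.

Now rescale $B_{R_0}$ to $B_1$ as in the proof of Lemma \ref{lem-step}. We obtain a solution $u$ of \eqref{eq} in the boundary case. By \eqref{flat}, the bounds on $\na g$, and H\"older's inequality, \eqref{data} holds with
\[
\gamma=\min\{\nu,1-d/p\},\qquad K=CR\left(\fint_{D_R}|F|^p\right)^{1/p}+CR^{-1}\|f\|_{C^{1,\nu}(\Delta_R)}.
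\]
Apply Theorem \ref{thm-crit} at radius $r/R_0$, and Theorem \ref{thm-sum} to the radii $r_k=R_0t^k\ge r\ge\e_n$. This yields
\[
\left(\fint_{D_r}|\na u_\e|^2\right)^{1/2}\le C\|\na u\|_{B_{r/R_0}}\le C\big\{\|\na u\|_{B_1}+K\big\}\le C\left\{\left(\fint_{D_R}|\na u_\e|^2\right)^{1/2}+K\right\},
\]
which is \eqref{est-bdy}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AB} G. Allaire and M. Briane, \emph{Multiscale convergence and reiterated homogenisation}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{126} (1996), 297--342.

\bibitem{ASh} S. N. Armstrong and Z. Shen, \emph{Lipschitz estimates in almost-periodic homogenization}, Comm. Pure Appl. Math. \textbf{69} (2016), 1882--1923.

\bibitem{ASm} S. N. Armstrong and C. K. Smart, \emph{Quantitative stochastic homogenization of convex integral functionals}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{49} (2016), 423--481.

\bibitem{AL} M. Avellaneda and F.-H. Lin, \emph{Compactness methods in the theory of homogenization}, Comm. Pure Appl. Math. \textbf{40} (1987), 803--847.

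\bibitem{BLP} A. Bensoussan, J.-L. Lions and G. Papanicolaou, \emph{Asymptotic Analysis for Periodic Structures}, North-Holland, 1978.

\bibitem{DS} F. Duzaar and K. Steffen, \emph{Optimal interior and boundary regularity for almost minimizers to elliptic variational integrals}, J. Reine Angew. Math. \textbf{546} (2002), 73--138.

\bibitem{GM} M. Giaquinta and L. Martinazzi, \emph{An Introduction to the Regularity Theory for Elliptic Systems, Harmonic Maps and Minimal Graphs}, 2nd ed., Edizioni della Normale, 2012.

\bibitem{MT} F. Murat and L. Tartar, \emph{$H$-convergence}, in Topics in the Mathematical Modelling of Composite Materials, Birkh\"auser, 1997, 21--43.

\bibitem{NSX} W. Niu, Z. Shen and Y. Xu, \emph{Quantitative estimates in reiterated homogenization}, J. Funct. Anal. \textbf{279} (2020), 108759; arXiv:1909.09513.

\bibitem{NWXZ} W. Niu, Y. Wang, Y. Xu and J. Zhuge, \emph{Quantitative estimates in quasiperiodic elliptic homogenization with arbitrary frequencies}, arXiv:2611.39294.

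\bibitem{NXZ} W. Niu, Y. Xu and J. Zhuge, \emph{Optimal convergence rates in multiscale elliptic homogenization}, arXiv:2509.09410.

\bibitem{NZ1} W. Niu and J. Zhuge, \emph{Compactness and stable regularity in multiscale homogenization}, Math. Ann. \textbf{385} (2023), 1431--1473.

\bibitem{NZ2} W. Niu and J. Zhuge, \emph{Uniform Calder\'on--Zygmund estimates in multiscale elliptic homogenization}, arXiv:2405.15149.

\bibitem{Shen} Z. Shen, \emph{Boundary estimates in elliptic homogenization}, Anal. PDE \textbf{10} (2017), 653--694.

\bibitem{SXZ} Z. Shen, Y. Xu and J. Zhuge, \emph{Quantitative homogenization of elliptic equations with infinitely many scales}, arXiv:2605.02561.

\bibitem{TV} T. Tao and V. Vu, \emph{Additive Combinatorics}, Cambridge University Press, 2006.

\end{thebibliography}

\end{document}
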